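\documentclass[a4paper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\db}{\bar{\partial}}
\newcommand{\idd}{i\partial\bar{\partial}}
\newcommand{\Cinf}{\mathscr{C}^{\infty}}
\newcommand{\Haus}{\mathcal{H}^{2n-1}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Vol}{Vol}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\allowdisplaybreaks

\title{Berezin--Toeplitz operators with degenerate symbols,\\ Kodaira maps, and random zeros}
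\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T_k$ be a Berezin--Toeplitz operator with principal symbol $f$ on a compact K\"ahler manifold $(M,\omega)$, and let $s_k$ be a Gaussian holomorphic section. Ancona and Le Floch showed that the expected zero current of $T_ks_k$ is $\frac{1}{2\pi}(k\omega+\idd\log|f|^2)+o(1)$ when $f$ is real and vanishes transversally. We prove that, for a smooth complex-valued $f$, this expansion holds for all operators with principal symbol $f$ if and only if $f$ has no zero of infinite order. We find the optimal speed of convergence. For the standard quantization of $f$ we also compute the next term, which is given by the Hausdorff measure of $f^{-1}(0)$ with universal weights. The two-term expansion holds almost surely, with Gaussian fluctuations, so that a single sequence of random divisors determines $|f|$ up to a constant factor. Finally, we characterize the symbols for which the twisted Kodaira maps are always everywhere defined, and we show that these maps are then embeddings.
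\end{abstract}

\section{Introduction}

How much of a classical observable can be read from the zeros of random quantum states on which its quantization has acted? Ancona and Le Floch \cite{AL} raised this inverse problem for Berezin--Toeplitz operators. They found that an observable $f$ which is real and has $0$ as a regular value does not affect the leading term of the mean distribution of zeros, but appears in the second term, through the current $\idd\log f^2$.

This current makes sense as soon as $\log|f|$ is integrable, and one may hope that no other assumption is needed. We show that this is false, and we determine the exact class of observables for which the second term is the expected one, whatever the quantization. It consists of the smooth functions with no zero of infinite order. No regularity of the zero set is required.

\subsection{Framework}

Let $M$ be a compact connected complex manifold of dimension $n$, and let $(L,h)$ be a positive Hermitian holomorphic line bundle on $M$. If $e$ is a local holomorphic frame and $|e|_h^2=e^{-\phi}$, the K\"ahler form is $\omega=\idd\phi$. The Riemannian metric is normalized so that $\frac i2\sum\dd z_j\wedge\dd\bar z_j$ corresponds to the Euclidean metric. We put $\dd V=\omega^n/n!$ and denote by $\Pi_k$ the orthogonal projector from $L^2(M,L^k)$ onto $H^0(M,L^k)$.

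\paragraph{Berezin--Toeplitz operators.} For a bounded function $g$, let $T_k(g)$ be the endomorphism $s\mapsto\Pi_k(gs)$ of $H^0(M,L^k)$. As in \cite{AL,Cha}, a Berezin--Toeplitz operator with principal symbol $f$ is a sequence
\[ T_k=T_k(f(\cdot,k))+R_k,\qquad f(\cdot,k)\sim f+k^{-1}f_1+k^{-2}f_2+\cdots,\qquad \|R_k\|=O(k^{-\infty}), \]
with an expansion in the $\Cinf$ topology. Symbols are complex-valued, and \emph{we always assume that $f\not\equiv0$}. Then $T_k\neq0$ for large $k$.

The order $\ord_xf$ is the least order of a derivative of $f$ which is nonzero at $x$. We call $x$ a \emph{flat zero} if $\ord_xf=\infty$, and we say that $f$ has \emph{order at most $m$}, where $m\geq1$, if $\ord_xf\leq m$ for all $x$. By compactness, a function without flat zeros has order at most $m$ for some $m$. Nonzero real-analytic functions are examples.

\paragraph{Random sections and Kodaira maps.} Let $(e_\ell)$ be an orthonormal basis of $H^0(M,L^k)$, and let $s_k=\sum\alpha_\ell e_\ell$ with independent standard complex Gaussian coefficients. The twisted Kodaira map is $\Phi_{T_k}(x)=[(T_ke_\ell)(x)]_\ell$. It may have base points, so we define the \emph{Fubini--Study current} locally by
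\[ \Theta_k=\idd\log\sum_\ell\big|T_ke_\ell/e^{\otimes k}\big|^2 . \]
It equals $\Phi_{T_k}^*\omega_{FS}$ away from the base locus. The current of integration $Z_{T_ks_k}$ on the divisor of $T_ks_k$ has expectation $\frac1{2\pi}\Theta_k$ (see \eqref{eq:PL} below). A \emph{test form} is a smooth $(n-1,n-1)$-form $\varphi$, and we define $\psi_\varphi$ by $\idd\varphi=\psi_\varphi\,\dd V$.

For $T_k=\mathrm{Id}$, the convergence $\frac1k\Theta_k\to\omega$ goes back to Tian \cite{Tian}, and its application to random zeros to Shiffman and Zelditch \cite{SZ99}. For real $f$ vanishing transversally, Ancona and Le Floch \cite[Theorems 1.1, 1.3 and 1.9]{AL} proved that $\Phi_{T_k}$ has no base point for large $k$ and that
\begin{equation}\label{eq:main}
\Theta_k-k\omega\underset{k\to+\infty}{\longrightarrow}\idd\log|f|^2\qquad\text{in the sense of currents.}
\end{equation}
They also described $\Theta_k$ on balls of radius of order $k^{-1/2}$. Drewitz, Liu and Marinescu introduced the same model independently, for $T_k(f)$ with $f$ real and on manifolds that need not be compact. In \cite{DLM1} they obtained the leading term $k\omega$, and estimates at scale $k^{-1/2}$, allowing zeros of order two at which $\Delta f\neq0$. In \cite{DLM2} they obtained the leading term on the support of $f$ with no condition on the order of vanishing, together with a central limit theorem for test forms supported in $\{f\neq0\}$. To our knowledge, \eqref{eq:main} has not been established across general degenerate zeros.

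\subsection{Main results}

\subsubsection{Convergence and divergence of the Fubini--Study currents}

The proof of \eqref{eq:main} in \cite{AL} rests on a pointwise lower bound which excludes base points. Our first result says exactly when base points can be excluded.

\begin{thm}\label{thm:embedding}
For $f\in\Cinf(M,\C)$, the following are equivalent.
\begin{enumerate}
\item[(a)] For each $x\in M$ there is $\alpha\in\N^n$, possibly zero, such that $\db^\alpha f(x)\neq0$ in holomorphic coordinates.
\item[(b)] For every $T_k$ with principal symbol $f$, the map $\Phi_{T_k}$ has no base point for large $k$.
\item[(c)] For every $T_k$ with principal symbol $f$, the map $\Phi_{T_k}$ is an embedding for large $k$.
\end{enumerate}
\end{thm}

Real symbols vanishing transversally satisfy (a), so the maps of \cite{AL} are embeddings. On the other hand, (a) fails for a symbol which is locally $z_1$ or $|z|^2$. Our main theorem shows that \eqref{eq:main} survives well beyond condition (a).

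\begin{thm}\label{thm:main}
Let $f\in\Cinf(M,\C)$.
\begin{enumerate}
\item[(i)] If $f$ has no flat zero, then $\log|f|$ is integrable and \eqref{eq:main} holds for every Berezin--Toeplitz operator with principal symbol $f$.
\item[(ii)] If $f$ has a flat zero, there are a real test form $\varphi$ and a Berezin--Toeplitz operator $T_k=T_k(f)+O(k^{-\infty})$, self-adjoint if $f$ is real, such that
\[ \langle\Theta_k-k\omega,\varphi\rangle\geq k^{1-o(1)}. \]
\end{enumerate}
\end{thm}

Thus either $\frac1k\Theta_k-\omega=O(k^{-1})$ for all quantizations of $f$, or there is one for which this difference is not $O(k^{-\delta})$ for any $\delta>0$. In the first case we obtain the best possible remainder.

\begin{thm}\label{thm:speed}
If the principal symbol $f$ of $T_k$ has order at most $m$, there is $C>0$ such that, for large $k$ and all test forms $\varphi$,
\[ \big|\langle\Theta_k-k\omega-\idd\log|f|^2,\varphi\rangle\big|\leq C\,k^{-1/\max(m,2)}\,\|\psi_\varphi\|_\infty . \]
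The exponent is optimal for every $m\geq1$ and every $(M,L,h)$.
\end{thm}

The operator in Theorem \ref{thm:main}(ii) uses the freedom to add a negligible remainder. The next result shows that integrability of $\log|f|$ is not sufficient even for $T_k(f)$ itself, although it is sufficient for nonnegative symbols.

\begin{thm}\label{thm:standard}
Let $T_k=T_k(f)$.
\begin{enumerate}
\item[(i)] If $f$ is bounded and measurable, $|f|\leq C\Re f$ for some $C>0$, and $\log|f|$ is integrable, then \eqref{eq:main} holds.
\item[(ii)] On $(\C\mathbb P^1,\mathcal O(1))$ with the Fubini--Study metric, let $u=|z|^2/(1+|z|^2)$ and $f=e^{-1/\sqrt u}\sin(u^{-2})$. Then $f$ is smooth, it vanishes transversally except at one point, and $\log|f|$ is integrable. However, $\langle\Theta_k-k\omega,\varphi\rangle\geq k^{1/5}$ for some real test form $\varphi$ and all large $k$.
\end{enumerate}
\end{thm}

In this example \eqref{eq:main} holds for $T_k(|f|)$ and fails for $T_k(f)$. So for the particular operators $T_k(f)$ with bounded symbol there is no criterion in terms of $|f|$ alone, and we do not claim a complete one.

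\subsubsection{Fubini--Study currents at Planck scale and the third term}

The covariant symbol $\sigma_k(x)=T_k(x,x)/\Pi_k(x,x)$, a quotient of Schwartz kernels, has an expansion $\sum k^{-j}\sigma^{(j)}$ with $\sigma^{(0)}=f$. Let $x$ be a point with $\ord_xf<\infty$. Choose holomorphic coordinates centered at $x$ with $\omega_x=\frac i2\sum\dd z_j\wedge\dd\bar z_j$, and put $d=\min_j(2j+\ord_x\sigma^{(j)})$. By Taylor's formula,
\begin{equation}\label{eq:P}
k^{d/2}\sigma_k(z/\sqrt k)\longrightarrow P(z)\qquad\text{in }\Cinf_{\mathrm{loc}}(\C^n),
\end{equation}
where $P$ is a nonzero polynomial in $z,\bar z$ of degree at most $d$. Set
\[ Q=\sum_{\alpha\in\N^n}\frac{2^{|\alpha|}}{\alpha!}\,|\db^\alpha P|^2 . \]

\begin{thm}\label{thm:planck}
For all $R>0$ outside a countable set, which is empty if $Q$ has no zero, and for every test form $\varphi$,
\[ \int_{B(x,R/\sqrt k)}(\Theta_k-k\omega)\wedge\varphi=k^{1-n}\int_{|z|<R}\idd\log Q\wedge\varphi_x+o(k^{1-n}). \]
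Here $\varphi_x$ is viewed as a form with constant coefficients on $\C^n$.
\end{thm}

At a transversal zero of a real symbol, $Q$ is proportional to $(\Re z_1)^2+\frac12$ in suitable coordinates, and one recovers the leading term of \cite[Theorem 1.5]{AL}.

These local profiles add up along the zero set to produce a third term in the global expansion. For $d\geq1$ and a standard real Gaussian variable $G$, let
\[ h_d(t)=\E[(t+G)^d],\qquad q_d=\sum_{j=0}^d\frac{\big(h_d^{(j)}\big)^2}{2^jj!},\qquad c_d=\int_\R\log\frac{q_d(t)}{t^{2d}}\,\dd t . \]
The polynomial $q_d$ is even and monic of degree $2d$, its coefficients are nonnegative, and $q_d(0)>0$. Hence $0<c_d<\infty$. For instance $q_1=t^2+\frac12$ and $q_2=t^4+4t^2+\frac32$, so $c_1=\pi\sqrt2$ and $c_2=2\pi\sqrt{4+\sqrt6}$.

\begin{thm}\label{thm:third}
Assume that $f$ has order at most $m$ and that
\begin{equation}\label{eq:H}
f_j=0\quad\text{for }1\leq j\leq m/2 .
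\end{equation}
Let $\mu_f$ be the measure on $f^{-1}(0)$ with density $x\mapsto c_{\ord_xf}$ with respect to the Riemannian Hausdorff measure $\Haus$. Then $\mu_f$ is finite and, for every test form $\varphi$,
\[ \langle\Theta_k,\varphi\rangle=k\int_M\omega\wedge\varphi+\int_M\psi_\varphi\log|f|^2\,\dd V+\frac1{\sqrt k}\int_{f^{-1}(0)}\psi_\varphi\,\dd\mu_f+o(k^{-1/2}). \]
\end{thm}

Condition \eqref{eq:H} always holds for $T_k(f)$. It is empty for $m=1$, so the theorem also covers every operator considered in \cite{AL}, with $\mu_f=\pi\sqrt2\,\Haus|_{f^{-1}(0)}$.

\subsubsection{Applications to random zeros}

All of the above statements about $\Theta_k$ are statements about $2\pi\E[Z_{T_ks_k}]$. In fact no averaging is needed to see the symbol. We take the $s_k$ on a common probability space, with an arbitrary joint law.

\begin{thm}\label{thm:random}
Assume that the principal symbol $f$ of $T_k$ has no flat zero.
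\begin{enumerate}
\item[(i)] Almost surely, $k^{n/2-\delta}(Z_{T_ks_k}-\frac1{2\pi}\Theta_k)\to0$ in the sense of currents for every $\delta>0$. In particular, almost surely,
\[ Z_{T_ks_k}-\frac{k\omega}{2\pi}\longrightarrow\frac i{2\pi}\partial\db\log|f|^2 . \]
\item[(ii)] For every real test form $\varphi$, the variable $k^{n/2}\langle Z_{T_ks_k}-\frac1{2\pi}\Theta_k,\varphi\rangle$ converges in law to a centered Gaussian variable of variance $(2\pi)^{n-2}\zeta(n+2)\int_M\psi_\varphi^2\,\dd V$.
\end{enumerate}
\end{thm}

Pluriharmonic functions on $M$ are constant, so one realization of the sequence of divisors determines $|f|$ up to a constant factor. If $n\geq2$, the three-term expansion of Theorem \ref{thm:third} also holds almost surely for $2\pi Z_{T_ks_k}$. Part (ii) removes, for compact $M$, the restriction on the support of $\varphi$ in \cite{DLM2}. We deduce it from the case $T_k=\mathrm{Id}$, due to Sodin and Tsirelson \cite{ST} and to Shiffman and Zelditch \cite{SZ10}.

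\subsubsection*{Organization of the paper}

In Section \ref{sec:background} we compare the potential of $\Theta_k$ with $\log|\sigma_k|^2$ and estimate both along real lines. This replaces the pointwise lower bound of \cite{AL}. Section \ref{sec:kodaira} contains the proofs of Theorems \ref{thm:embedding}, \ref{thm:main} and \ref{thm:speed}, and Section \ref{sec:planck} those of Theorems \ref{thm:planck} and \ref{thm:third}. Theorems \ref{thm:random} and \ref{thm:standard} are proved in Section \ref{sec:random}. An elementary lemma is deferred to Appendix \ref{sec:appendix}.

\section{Background}\label{sec:background}

From now on $k$ is large and $\eps=k^{-1/2}$. The letters $c,C$ denote positive constants independent of $k$.

\subsection{Schwartz kernels and coherent states}

A smooth function $a(x,y)$ is called almost holomorphic if $\db_xa$ and $\partial_ya$ vanish to infinite order on the diagonal. We use the following description of Toeplitz kernels.

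\begin{thm}[Charles \cite{Cha}]\label{thm:kernel}
There is a smooth section $E$ of $L\boxtimes\bar L$ with $|E|<1$ off the diagonal, which near the diagonal reads $e^{\tilde\phi(x,y)}e(x)\otimes\overline{e(y)}$, with $\tilde\phi$ almost holomorphic and $\tilde\phi(x,x)=\phi(x)$, and which has the following property. The kernel of any Berezin--Toeplitz operator with principal symbol $f$ is
\[ T_k(x,y)=\Big(\frac k{2\pi}\Big)^nE^k(x,y)\,a(x,y,k)+O(k^{-\infty}). \]
Here $a(\cdot,k)\sim\sum k^{-j}a_j$ in $\Cinf(M\times M)$, the $a_j$ are almost holomorphic, $a_0(x,x)=f(x)$, and the remainder estimate is uniform and holds with all derivatives.
\end{thm}

This applies to $\Pi_k$, with $f=1$. Dividing the two amplitudes near the diagonal and cutting off, we get
\begin{equation}\label{eq:tau}
T_k(x,y)=\tau_k(x,y)\,\Pi_k(x,y)+O(k^{-\infty}),\qquad\tau_k(x,x)=\sigma_k(x)+O(k^{-\infty}),
\end{equation}
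where $\tau_k$ has a $\Cinf$ expansion with almost holomorphic coefficients.

The coherent state $\kappa_x$ is the unit vector of $H^0(M,L^k)$, unique up to a phase, such that $|s(x)|^2=\Pi_k(x,x)|\langle s,\kappa_x\rangle|^2$ for all $s$. We have
\[ \sigma_k(x)=\langle T_k\kappa_x,\kappa_x\rangle,\qquad|T_k^*\kappa_x(y)|^2=\frac{|T_k(x,y)|^2}{\Pi_k(x,x)}. \]
Since $-\log|E|^2=\frac12\dist^2+O(\dist^3)$ near the diagonal,
\begin{equation}\label{eq:decay}
|\kappa_x(y)|+|T_k^*\kappa_x(y)|\leq Ck^{n/2}e^{-ck\dist(x,y)^2}+O(k^{-\infty}).
\end{equation}
Let $\nu_{k,x}$ be the probability measure $|\kappa_x|^2\dd V$. Restrict it to a chart and use the variable $w=(y-x)/\eps$. By Theorem \ref{thm:kernel} and \eqref{eq:decay}, its moments converge, locally uniformly in $x$, to those of the standard Gaussian measure $\gamma_x$ of the Euclidean space $T_xM$.

The covariant symbol of $T_k(g)$ is the Berezin transform $\B_kg(x)=\int g\,\dd\nu_{k,x}$. For smooth $g$, Laplace's method gives the $\Cinf$ expansion
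\begin{equation}\label{eq:berezin}
\B_kg\sim g+\sum_{j\geq1}k^{-j}L_jg,
\end{equation}
where $L_j$ is a real differential operator of order at most $2j$. The formal inverse $1+\sum k^{-j}L_j'$ of this series has the same properties. By Borel's lemma, every formal series $\sum k^{-j}\sigma^{(j)}$ is therefore the expansion of the covariant symbol of some Berezin--Toeplitz operator.

\subsection{The potential of the Fubini--Study current}

Define
\[ \beta_k(x)=\|T_k^*\kappa_x\|^2,\qquad\varrho_k(x)=\|T_k^*\kappa_x-\overline{\sigma_k(x)}\kappa_x\|,\qquad\text{so that}\quad\beta_k=|\sigma_k|^2+\varrho_k^2\leq C . \]
We have $\sum_\ell|T_ke_\ell(x)|^2=\sup_{\|s\|=1}|T_ks(x)|^2=\Pi_k(x,x)\beta_k(x)$. Thus $\Theta_k=k\omega+\idd\log(\Pi_k(x,x)\beta_k)$. As $\Pi_k(x,x)=(k/2\pi)^n(1+O(k^{-1}))$, it follows that
\begin{equation}\label{eq:potential}
\langle\Theta_k-k\omega,\varphi\rangle=\int_M\psi_\varphi\log\beta_k\,\dd V+O(k^{-1}\|\psi_\varphi\|_\infty).
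\end{equation}
This holds for any sequence of nonzero operators.

\begin{lemma}\label{lem:local}
Fix $N\geq0$ and put $J_k=\sum_{1\leq|\alpha|\leq N}\eps^{|\alpha|}|\db^\alpha\sigma_k|$ in a holomorphic chart. On compact subsets of the chart,
\begin{gather}
cJ_k-C\eps^{N+1}\leq\varrho_k\leq C(J_k+\eps^{N+1}),\label{eq:spread}\\
\int_M\dist(x,y)^2|T_k^*\kappa_x(y)|^2\,\dd V(y)\leq C\eps^2\big(\beta_k(x)+\eps^{2N+2}\big).\label{eq:moment}
\end{gather}
Moreover, in the situation of \eqref{eq:P}, $\eps^{-2d}\beta_k(\eps z)\to Q(z)$ locally uniformly.
\end{lemma}

\begin{proof}
By \eqref{eq:tau}, up to $O(k^{-\infty})$, the numbers $\beta_k(x)^{1/2}$ and $\varrho_k(x)$ are the norms of $\tau_k(x,\cdot)$ and of $\tau_k(x,\cdot)-\sigma_k(x)$ in $L^2(\nu_{k,x})$. Almost holomorphy and Taylor's formula give
\[ \tau_k(x,x+\eps w)=A_{k,x}(w)+O\big(\eps^{N+1}(1+|w|)^{N+1}\big),\qquad A_{k,x}(w)=\sum_{|\alpha|\leq N}\eps^{|\alpha|}\db^\alpha\sigma_k(x)\frac{\bar w^\alpha}{\alpha!}. \]
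By convergence of moments, the error has norm $O(\eps^{N+1})$, even after multiplication by $|w|$. For the same reason, on polynomials in $w,\bar w$ of bounded degree, the $L^2(\nu_{k,x})$ norm is uniformly equivalent to the sum of the moduli of the coefficients. Applying this to $A_{k,x}-\sigma_k(x)$ gives \eqref{eq:spread}. Applying it to $A_{k,x}$ and to the $w_jA_{k,x}$ gives \eqref{eq:moment}.

For the last claim take $N=d$. Then $\eps^{-d}A_{k,\eps z}(w)\to\sum\db^\alpha P(z)\bar w^\alpha/\alpha!$, and the monomials $\bar w^\alpha$ are orthogonal for $\gamma_x$, with squared norms $2^{|\alpha|}\alpha!$.
\end{proof}

In particular $\varrho_k=O(\eps)$, so
\begin{equation}\label{eq:away}
\log\beta_k=\log|f|^2+O(k^{-1})\quad\text{locally uniformly on }\{f\neq0\}.
\end{equation}
One test form will serve for all our lower bounds. Choose a real smooth function $\psi_0$ supported in $\{f\neq0\}$ with $\int\psi_0\,\dd V=\Vol(M)$. Solving a Poisson equation gives a real test form $\varphi_0$, a function times $\omega^{n-1}$, with $\psi_{\varphi_0}=\psi_0-1$. By \eqref{eq:potential} and \eqref{eq:away},
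\begin{equation}\label{eq:test}
\langle\Theta_k-k\omega,\varphi_0\rangle=\int_M\psi_0\log|f|^2\,\dd V-\int_M\log\beta_k\,\dd V+O(k^{-1}).
\end{equation}

\subsection{Symbols of finite order}

The next lemma combines the classical sublevel set estimate of van der Corput type with a Landau--Kolmogorov inequality. It is proved in Appendix \ref{sec:appendix}.

\begin{lemma}\label{lem:line}
Let $d\geq1$ and let $a$ be a real smooth function on a compact interval $I$, with $A^{-1}\leq|a^{(d)}|\leq A$. There is a set $S\subset I$ of at most $2d+1$ points such that, for $t\in I\setminus S$ and $1\leq j\leq d$,
\[ |a(t)|\geq c\dist(t,S)^d,\qquad|a^{(j)}(t)|\leq C\dist(t,S)^{-j}|a(t)| . \]
The constants depend only on $d$ and $A$.
\end{lemma}

Assume that $f$ has order at most $m$. In a chart, for a vector $v\in\R^{2n}$ and a finite set $\mathcal V$ of such vectors, we put
\[ D_v[g]=|g|^{-\frac2{m+1}}+\sum_{j=1}^m\Big|\frac{\partial_v^jg}{g}\Big|^{2/j},\qquad D[g]=\sum_{v\in\mathcal V}D_v[g]. \]
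A \emph{$v$-chord} of a ball is its intersection with a real line of direction $v$.

\begin{prop}\label{prop:chords}
Each zero of $f$ is the center of a closed ball $U$ in a holomorphic chart for which there is a finite set $\mathcal V$ of unit vectors, spanning $\R^{2n}$, with the following properties.
\begin{enumerate}
\item[(a)] Let $g=f$ or $g=\sigma_k$, and let $v\in\mathcal V$. Each $v$-chord of $U$ contains a set $S$ of at most $4m+2$ points such that $|g|\geq c\dist(\cdot,S)^m$ and $D_v[g]\leq C\dist(\cdot,S)^{-2}$ on the chord. The constants do not depend on the chord.
\item[(b)] On $U\cap\{\sigma_k\neq0\}$ we have $0\leq\log(\beta_k/|\sigma_k|^2)\leq C\log(1+\eps^2D[\sigma_k])$.
\item[(c)] If \eqref{eq:H} holds, then on $U\cap\{f\sigma_k\neq0\}$ we have
\[ \big|\log(\beta_k/|f|^2)\big|\leq C\log\big(1+\eps^2D[f]+\eps^2D[\sigma_k]\big). \]
\end{enumerate}
\end{prop}

\begin{proof}
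Let $x_0$ be a zero of order $d\leq m$. The vectors $v$ with $\partial_v^df(x_0)\neq0$ form a nonempty open cone. Choose in it a finite set $\mathcal V$ of unit vectors on which no nonzero homogeneous polynomial of degree at most $m$ vanishes identically. By duality, every partial derivative $\partial^\lambda$ of order $j\leq m$ in the real coordinates is a linear combination of the $\partial_v^j$, $v\in\mathcal V$. Hence, for $g=f$ or $\sigma_k$,
\begin{equation}\label{eq:polar}
|\partial^\lambda g|\leq C|g|\,D[g]^{|\lambda|/2}\quad(|\lambda|\leq m),\qquad1\leq|g|\,D[g]^{(m+1)/2},\qquad D[g]\geq c .
\end{equation}

For each $v\in\mathcal V$ choose $\theta_v\in\C$ of modulus one such that $\theta_v\partial_v^df(x_0)$ has nonzero real and imaginary parts. Since $\sigma_k\to f$ in $\Cinf$, both parts of $\theta_v\partial_v^dg$ are bounded away from zero on a small ball $U$, which we take of diameter at most $1$. Apply Lemma \ref{lem:line} to $\Re(\theta_vg)$ and $\Im(\theta_vg)$ on a $v$-chord, let $S$ be the union of the two sets, and put $\delta=\dist(\cdot,S)\leq1$. We get $|g|\geq c\delta^d$, and $|\partial_v^jg|\leq C\delta^{-j}|g|$ for $j\leq d$. For $d<j\leq m$ the second bound follows from the first. This proves (a).

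By \eqref{eq:spread} with $N=m$ and \eqref{eq:polar}, $\varrho_k^2/|\sigma_k|^2\leq C(X+X^{m+1})$ with $X=\eps^2D[\sigma_k]$. For any fixed $p\geq1$ we have $\log(1+C(X+X^p))\leq C'\log(1+X)$ for all $X\geq0$. This proves (b).

Under \eqref{eq:H}, the expansion \eqref{eq:berezin} and its inverse give, with all derivatives,
\begin{equation}\label{eq:twoway}
\sigma_k-f=\sum_{1\leq j\leq m/2}\eps^{2j}L_jf+O(\eps^{m+1}),\qquad f-\sigma_k=\sum_{1\leq j\leq m/2}\eps^{2j}L'_j\sigma_k+O(\eps^{m+1}).
\end{equation}
By \eqref{eq:polar}, the first identity yields $|\sigma_k/f|\leq1+C(X+X^{(m+1)/2})$ with $X=\eps^2D[f]$. So $\log|\sigma_k/f|\leq C\log(1+\eps^2D[f])$. In the same way the second yields $\log|f/\sigma_k|\leq C\log(1+\eps^2D[\sigma_k])$. Together with (b), this proves (c).
\end{proof}

Finitely many of these balls cover a neighborhood of $f^{-1}(0)$. By (a) and Fubini's theorem, $\log|f|$ is integrable and
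\begin{equation}\label{eq:sublevel}
\Vol\{|\sigma_k|<t\}\leq Ct^{1/m}\qquad\text{for all }t>0 .
\end{equation}

\section{Kodaira maps and Fubini--Study currents}\label{sec:kodaira}

\subsection{The Kodaira map is an embedding}

\begin{proof}[Proof of Theorem \ref{thm:embedding}]
Clearly (c) implies (b). Suppose that (a) fails at $x_0$. Choose a Berezin--Toeplitz operator $S_k$ with covariant symbol $f+O(k^{-\infty})$. By \eqref{eq:spread}, applied for every $N$, we have $\|S_k^*\kappa_{x_0}\|=O(k^{-\infty})$. Let $P_k$ be the orthogonal projector onto $\kappa_{x_0}^\perp$, the space of sections vanishing at $x_0$. Then $T_k=P_kS_k=S_k+O(k^{-\infty})$ has principal symbol $f$ and a base point at $x_0$. So (b) implies (a).

Now assume (a). By compactness there is $N$ such that $\sum_{|\alpha|\leq N}|\db^\alpha\sigma_k|\geq c$ on each of finitely many compact coordinate sets covering $M$. By \eqref{eq:spread}, $\beta_k\geq c\eps^{2N}$, so there is no base point. By \eqref{eq:moment}, the probability measure $\beta_k(x)^{-1}|T_k^*\kappa_x|^2\dd V$ has second moment $O(\eps^2)$ about $x$. If $\Phi_{T_k}(x)=\Phi_{T_k}(x')$, then $T_k^*\kappa_x$ and $T_k^*\kappa_{x'}$ are proportional and define the same measure. Hence $\dist(x,x')\leq C\eps$.

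Suppose that $\Phi_{T_k}$ fails to be an injective immersion along a subsequence. Working in a chart, we then have one of two situations. Either $\Phi_{T_k}(x_k)=\Phi_{T_k}(x_k')$ with $0<|x_k'-x_k|\leq C_0\eps$, and we put $v_k=(x_k'-x_k)/|x_k'-x_k|$. Or $\dd\Phi_{T_k}(x_k)$ kills a unit vector $v_k\in\C^n$, and we put $x_k'=x_k$. We may assume that $x_k\to x_0$ and $v_k\to v$.

Use a holomorphic frame to regard the kernels as functions, holomorphic in $x$ and antiholomorphic in $y$. For $x,y$ within $2C_0\eps$ of $x_k$ we have $|E(x,y)|^k\geq c$. On that set Theorem \ref{thm:kernel} shows that $\Pi_k\neq0$ and that, with all derivatives,
\[ t:=\frac{T_k}{\Pi_k}=\tau_k+O(k^{-\infty}),\qquad g_j:=\frac{\partial_{\bar y_j}\Pi_k}{k\,\Pi_k}=\partial_{\bar y_j}\tilde\phi+O(k^{-1}). \]
Consider the normalized Wronskian
\begin{align*}
F_j(x,y)&=\frac{T_k(x_k,y)\,\partial_{\bar y_j}T_k(x,y)-T_k(x,y)\,\partial_{\bar y_j}T_k(x_k,y)}{k\,\Pi_k(x_k,y)\,\Pi_k(x,y)}\\
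&=t(x_k,y)\,t(x,y)\big(g_j(x,y)-g_j(x_k,y)\big)+O(k^{-1}),
\end{align*}
where the estimate again holds with all derivatives. It vanishes for $x=x_k$. In the first situation $T_k(x_k',\cdot)$ is a multiple of $T_k(x_k,\cdot)$, so $F_j(x_k',\cdot)=0$. In the second, $(v_k\cdot\partial_x)T_k(x_k,\cdot)$ is such a multiple. In both cases
\[ \int_0^1\big((v_k\cdot\partial_x)F_j\big)\big(x_k+s(x_k'-x_k),y\big)\,\dd s=0\qquad\text{for all $y$ near }x_k . \]
Apply $\db_y^\alpha$ at $y=x_k$ and let $k\to\infty$. By almost holomorphy we obtain
\[ \db^\alpha\big(f^2\,b_j\big)(x_0)=0\quad\text{for all }\alpha,\qquad\text{where }b_j=\sum_\ell v_\ell\,\partial_{z_\ell}\partial_{\bar z_j}\phi . \]
The map $g\mapsto\sum\db^\alpha g(x_0)X^\alpha/\alpha!$ is a ring homomorphism into the integral domain $\C[[X_1,\dots,X_n]]$. The image of $f$ is nonzero by (a), and $b_j(x_0)\neq0$ for some $j$ because $\omega$ is positive. This is a contradiction, so (a) implies (c).
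\end{proof}

\subsection{Convergence for symbols of finite order}

\begin{proof}[Proof of Theorems \ref{thm:main}(i) and \ref{thm:speed}]
Let $U$ and $\mathcal V$ be as in Proposition \ref{prop:chords}. On a $v$-chord, parametrized by length,
\[ \int\log(1+\eps^2D_v[\sigma_k])\,\dd t\leq(4m+2)\int_\R\log(1+C\eps^2t^{-2})\,\dd t\leq C\eps . \]
We integrate over the chords, sum over $v$, and use part (b) of the proposition and the subadditivity of $X\mapsto\log(1+X)$. With \eqref{eq:away}, this gives
\begin{equation}\label{eq:L1}
\int_M\log\frac{\beta_k}{|\sigma_k|^2}\,\dd V\leq Ck^{-1/2},
\end{equation}
where the integrand is nonnegative. Next, $|\sigma_k-f|\leq C/k$, so
\[ \big|\log|\sigma_k|-\log|f|\big|\leq\log\Big(1+\frac C{k|f|}\Big)+\log\Big(1+\frac C{k|\sigma_k|}\Big). \]
Put $m'=\max(m,2)$. By part (a), the integral of the right-hand side over a $v$-chord is at most
\[ C\int_\R\log\Big(1+\frac C{k|t|^{m'}}\Big)\,\dd t=O(k^{-1/m'}). \]
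Therefore $\|\log\beta_k-\log|f|^2\|_{L^1}=O(k^{-1/m'})$. By \eqref{eq:potential}, this proves the estimate of Theorem \ref{thm:speed}, and with it Theorem \ref{thm:main}(i).

For optimality, let $g$ be a real function which vanishes transversally on a nonempty set. Let $m\geq2$ and $f=g^m$, and choose $T_k$ with $\sigma_k=g^m+ik^{-1}+O(k^{-\infty})$. Then
\[ \int_M\log\frac{\beta_k}{f^2}\,\dd V\geq\int_M\log\big(1+k^{-2}g^{-2m}\big)\,\dd V+O(k^{-\infty})\geq ck^{-1/m}, \]
because $\{|g|\leq k^{-1/m}\}$ has volume at least $ck^{-1/m}$. For $m=1$ take $T_k=T_k(g)$. Theorem \ref{thm:third}, whose proof does not use the present paragraph, shows that the remainder paired with $\varphi_0$ is asymptotic to $-k^{-1/2}\mu_g(M)\neq0$. For $m\geq2$, \eqref{eq:test} shows that this pairing is at most $-ck^{-1/m}$.
\end{proof}

\subsection{Divergence at a flat zero}

We show that a negligible perturbation can force all sections in the range of the operator to vanish to order $k^{1-o(1)}$ at a flat zero. Producing sections with prescribed vanishing by a singular weight is a standard technique, used for peak sections \cite{Tian} and for partial Bergman kernels \cite{CM}. Here we need it on a shrinking ball.

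We use the $L^2$ estimate of H\"ormander and Demailly \cite{Dem} in the following form. Let $k$ be large, and let $\Psi$ be a quasi-plurisubharmonic function with $\idd\Psi\geq-\frac k2\omega$. Then for every $\db$-closed $L^k$-valued $(0,1)$-form $g$ with $\int|g|^2e^{-\Psi}\dd V<\infty$, there is a solution of $\db u=g$ with $\int|u|^2e^{-\Psi}\dd V\leq Ck^{-1}\int|g|^2e^{-\Psi}\dd V$.

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Take coordinates centered at the flat zero, and a frame in which $\phi=O(|z|^2)$. By flatness there is an increasing sequence $k_j\geq j^j$, $j\geq4$, such that $|f|\leq k^{-j}$ on $\{|z|\leq k^{-1/j}\}$ for all $k\geq k_j$. Put $r=r_k=k^{-1/j}$ for $k_j\leq k<k_{j+1}$. Then
\[ r\to0,\qquad r=k^{-o(1)},\qquad\sup_{|z|\leq r}|f|=O(k^{-\infty}). \]
Let $p_k=\lceil\eta kr^2\rceil$, where $\eta>0$ is a small constant. Let $P_k$ be the orthogonal projector onto the sections vanishing to order at least $p_k$ at $0$, and set
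\[ T_k=P_k\,T_k(f)\,P_k . \]
This operator is self-adjoint if $f$ is real.

\emph{Step 1: $T_k=T_k(f)+O(k^{-\infty})$.} Let $\vartheta:[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. Define on $M$
\[ \Psi=(p_k+n)\,\vartheta(4|z|/r)\log(|z|^2/r^2)\leq0,\qquad\chi=1-\vartheta(2|z|/r). \]
By scaling, $\idd\Psi\geq-C(p_k+n)r^{-2}\omega\geq-\frac k2\omega$ if $\eta$ is small and $k$ is large.

Let $y\in M$ lie outside $\{|z|\leq r\}$. The form $\db(\chi\kappa_y)$ is supported in $\{r/4\leq|z|\leq r/2\}$, where $\Psi=0$. By \eqref{eq:decay} it is $O(k^{-\infty})$, uniformly in $y$. So there is $u$ with $\db u=\db(\chi\kappa_y)$ and
\[ \|u\|^2\leq\int_M|u|^2e^{-\Psi}\,\dd V=O(k^{-\infty}). \]
Near $0$ the section $u$ is holomorphic, and the finiteness of this integral forces it to vanish to order at least $p_k$. Thus $\chi\kappa_y-u$ belongs to the range of $P_k$. Since also $\|(1-\chi)\kappa_y\|=O(k^{-\infty})$, we get $\|(1-P_k)\kappa_y\|=O(k^{-\infty})$. By the choice of $r$, it follows that
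\[ \sup_{y\in M}|f(y)|\,\|(1-P_k)\kappa_y\|=O(k^{-\infty}). \]
Now $T_k(f)=\int f(y)\langle\cdot,\kappa_y\rangle\kappa_y\,\Pi_k(y,y)\,\dd V(y)$. Hence both $(1-P_k)T_k(f)$ and $T_k(f)(1-P_k)$ are $O(k^{-\infty})$, which proves the claim.

\emph{Step 2: the potential.} If $\|s\|=1$, then $|T_ks(x)|^2\leq C\,\Pi_k(x,x)\leq Ck^n$ on $M$, and $T_ks$ vanishes to order at least $p_k$ at $0$. The Schwarz lemma, applied in our frame, gives
\[ |T_ks(z)|^2\leq Ck^ne^{Ckr^2}(|z|/r)^{2p_k}\qquad\text{for }|z|\leq r . \]
Taking the supremum over $s$, we find a constant $\eta'>0$ such that $\log\beta_k\leq-kr^2$ on $\{|z|\leq\eta'r\}$. Elsewhere $\log\beta_k\leq C$. By \eqref{eq:test},
\[ \langle\Theta_k-k\omega,\varphi_0\rangle\geq ckr^{2n+2}-C=k^{1-o(1)}.\qedhere \]
\end{proof}

\section{Estimates at Planck scale}\label{sec:planck}

\subsection{The scaling limit at a point}

\begin{proof}[Proof of Theorem \ref{thm:planck}]
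Choose a frame with $\phi=\frac12|z|^2+O(|z|^3)$. The pull-back of $\Theta_k$ by $z\mapsto\eps z$ has the plurisubharmonic potential
\[ \log\big(\eps^{-2d}\beta_k(\eps z)\big)+\log\big((2\pi/k)^n\Pi_k(\eps z,\eps z)\big)+k\phi(\eps z). \]
By Lemma \ref{lem:local}, these functions are locally uniformly bounded above and converge almost everywhere to $\log Q+\frac12|z|^2$. By the compactness theorem for plurisubharmonic functions, they converge in $L^1_{\mathrm{loc}}$. The rescaled currents are positive, so they converge weakly as measures to $\idd\log Q+\omega_x$.

The pull-backs of $k\omega$ and $k^{n-1}\varphi$ converge locally uniformly to $\omega_x$ and $\varphi_x$. The rescaled geodesic ball lies between two Euclidean balls of radii $R+o(1)$. The formula follows whenever the limit current gives no mass to $\{|z|=R\}$. This excludes at most countably many $R$, and none if $Q$ has no zero.
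\end{proof}

\subsection{Summation along the zero set}

Assume that $f$ has order at most $m$, and let $\Sigma=f^{-1}(0)$. We call a zero $x$ of order $d$ \emph{regular} if the Taylor term of degree $d$ of $f$ at $x$ is $b\,\ell_x^d$, with $b\in\C^*$ and $\ell_x$ a real covector of Riemannian norm one. This covector is unique up to sign.

Let $U$ and $\mathcal V$ be as in Proposition \ref{prop:chords}, and let $\mathcal J$ be the density of $\dd V$ with respect to Lebesgue measure in the chart. That $\Sigma$ is rectifiable and of finite measure is known, see B\"ar \cite{Bar}. We need the following more precise statement.

\begin{lemma}\label{lem:zeroset}
We have $\Haus(\Sigma)<\infty$, and $\Haus$-almost every zero is regular. For $v\in\mathcal V$ and every Borel function $F\geq0$ on $\Sigma\cap U$,
\begin{equation}\label{eq:area}
\int_{v^\perp}\ \sum_{x\in\Sigma\cap U\cap(y+\R v)}F(x)\mathcal J(x)\,\dd y=\int_{\Sigma\cap U}F(x)\,|\ell_x(v)|\,\dd\Haus(x).
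\end{equation}
In particular, on almost every $v$-chord, all zeros $x$ are regular and satisfy $\ell_x(v)\neq0$.
\end{lemma}

\begin{proof}
Let $\Sigma_d$ be the set of zeros of order $d$. All derivatives of $f$ of order $d-1$ vanish on $\Sigma_d$. At each point of $\Sigma_d$, the real or imaginary part of one of them has nonzero differential. So $\Sigma_d$ is covered by countably many smooth hypersurfaces $Y$.

Almost every $x\in\Sigma_d\cap Y$ is a density point of $\Sigma_d\cap Y$ in $Y$. At such a point, the differential of each derivative of order $d-1$ vanishes on $T_xY$. The symmetric $d$-linear form given by the derivatives of order $d$ therefore vanishes as soon as one argument lies in $T_xY$. Hence $x$ is regular and $\ker\ell_x=T_xY$.

At these points the contraction of $\dd V$ with $v$ restricts on $Y$ to $\pm\ell_x(v)$ times the area form. So \eqref{eq:area} is the area formula for the projection along $v$, applied on countably many disjoint Borel subsets of hypersurfaces. Each chord contains boundedly many zeros, and $\sum_{v\in\mathcal V}|\ell_x(v)|\geq c$. Taking $F=1$ thus gives $\Haus(\Sigma\cap U)<\infty$. For the last claim, take for $F$ the indicator function of the zeros which are not regular or satisfy $\ell_x(v)=0$.
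\end{proof}

\begin{lemma}\label{lem:profile}
Assume \eqref{eq:H}, and let $x$ be a regular zero of order $d$. In any holomorphic chart,
\[ \eps^{-d}f(x+\eps z)\to b\,\ell_x(z)^d,\qquad\eps^{-d}\sigma_k(x+\eps z)\to b\,h_d(\ell_x(z)) \]
in $\Cinf_{\mathrm{loc}}$, and $\eps^{-2d}\beta_k(x+\eps z)\to|b|^2q_d(\ell_x(z))$ locally uniformly.
\end{lemma}

\begin{proof}
After a complex affine change of coordinates, we may assume that they are as in \eqref{eq:P} and that $\ell_x=\Re z_1$. The first limit is Taylor's formula. By \eqref{eq:twoway} and the inequality $\ord_xL_jf\geq d-2j$, the exponent in \eqref{eq:P} is $d$. Since $\sigma_k=\B_kf+O(\eps^{m+1})$, convergence of moments gives
\[ P(z)=\int b\,\ell_x(z+w)^d\,\dd\gamma_x(w)=b\,h_d(\Re z_1). \]
Thus $\partial_{\bar z_1}^jP=2^{-j}b\,h_d^{(j)}(\Re z_1)$ and $Q=|b|^2q_d(\Re z_1)$. We conclude by Lemma \ref{lem:local}.
\end{proof}

We will integrate these profiles along chords. A single direction does not provide an integrable bound, since chords can be almost tangent to $\Sigma$. We therefore split the integrand among the directions of $\mathcal V$, with weights that favor those in which the symbol varies fastest.

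\begin{proof}[Proof of Theorem \ref{thm:third}]
Put $w_k=\log(\beta_k/|f|^2)$. By \eqref{eq:potential}, \eqref{eq:away} and a partition of unity, it suffices to prove that
\begin{equation}\label{eq:goal}
\eps^{-1}\int_U\psi\,w_k\,\dd V\longrightarrow\int\psi\,\dd\mu_f
\end{equation}
for continuous $\psi$ supported in the interior of $U$.

\emph{Step 1: a bound on all chords.} Where $f\sigma_k\neq0$, define
\[ \chi_{v,k}=\frac{D_v[f]+D_v[\sigma_k]}{D[f]+D[\sigma_k]},\qquad\text{so that}\quad\sum_{v\in\mathcal V}\chi_{v,k}=1 . \]
By concavity, $\chi\log(1+X)\leq\log(1+\chi X)$ for $0\leq\chi\leq1$. Parts (c) and (a) of Proposition \ref{prop:chords} thus give, on each $v$-chord,
\begin{equation}\label{eq:dom}
\chi_{v,k}|w_k|\leq C\log\big(1+\eps^2D_v[f]+\eps^2D_v[\sigma_k]\big)\leq C\sum_{p\in S_k}\log\Big(1+\frac{\eps^2}{|t-p|^2}\Big),
\end{equation}
where $t$ is the length parameter and $S_k$ has at most $8m+4$ points. Hence
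\[ I_{v,k}(y)=\eps^{-1}\int_\R(\psi\,\chi_{v,k}\,w_k\,\mathcal J)(y+tv)\,\dd t \]
is bounded uniformly in $k$ and in $y\in v^\perp$.

Fix now a $v$-chord all of whose zeros are regular with $\ell_x(v)\neq0$. In the next two steps constants may depend on this chord.

\emph{Step 2: away from the zeros.} Let $x$ be a zero of order $d$ on the chord. For $0<|t|\leq t_0$, with $t_0$ small, we have $|f(x+tv)|\geq c|t|^d$ and $|\partial^\lambda f(x+tv)|\leq C_\lambda|t|^{d-|\lambda|}$ for all $\lambda$. By \eqref{eq:twoway}, for $\eps\leq|t|\leq t_0$ and $|\lambda|\leq m$,
\[ |\partial^\lambda(\sigma_k-f)(x+tv)|\leq C(\eps/t)^2|t|^{d-|\lambda|}. \]
So if $R$ is large, then $D[f]+D[\sigma_k]\leq Ct^{-2}$ for $R\eps\leq|t|\leq t_0$, with $C$ independent of $R$. By Proposition \ref{prop:chords}(c), $|w_k|\leq C\eps^2t^{-2}$ there. Together with \eqref{eq:away}, this shows that the points at distance at least $R\eps$ from all zeros of the chord contribute $O(R^{-1}+\eps)$ to $I_{v,k}(y)$.

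\emph{Step 3: near a zero.} Fix $t\neq0$ and put $s=t\ell_x(v)$. Then $h_d(s)\neq0$, because $h_d$ is even or odd and has nonnegative coefficients. By Lemma \ref{lem:profile},
\[ w_k(x+\eps tv)\longrightarrow\log\big(q_d(s)/s^{2d}\big). \]
At the same point, for $g=f$ or $\sigma_k$, the term $\eps^2|g|^{-2/(m+1)}$ tends to $0$ because $d<m+1$. So for every $v'\in\mathcal V$ the same lemma gives
\[ \eps^2\big(D_{v'}[f]+D_{v'}[\sigma_k]\big)(x+\eps tv)\longrightarrow\ell_x(v')^2\sum_{j=1}^d\bigg(\Big|\frac{d!}{(d-j)!\,s^j}\Big|^{2/j}+\Big|\frac{h_d^{(j)}(s)}{h_d(s)}\Big|^{2/j}\bigg). \]
The sum is positive and does not depend on $v'$. Hence
\[ \chi_{v,k}(x+\eps tv)\longrightarrow\chi_v(x):=\frac{\ell_x(v)^2}{\sum_{v'\in\mathcal V}\ell_x(v')^2}. \]
By \eqref{eq:dom}, the functions $t\mapsto(\psi\chi_{v,k}w_k)(x+\eps tv)$ are bounded in $L^2(-R,R)$. They are therefore uniformly integrable, and we can pass to the limit in the integral over $|t|\leq R$. Letting then $R\to\infty$ and using Step 2, we obtain
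\[ I_{v,k}(y)\longrightarrow\sum_{x\in\Sigma\cap U\cap(y+\R v)}\psi(x)\,\chi_v(x)\,\frac{c_{\ord_xf}}{|\ell_x(v)|}\,\mathcal J(x). \]

\emph{Step 4: conclusion.} By Lemma \ref{lem:zeroset} this limit holds for almost every $y$. Note that $\chi_v(x)=0$ when $\ell_x(v)=0$. Step 1, dominated convergence and \eqref{eq:area} now give
\[ \eps^{-1}\int_U\psi\,\chi_{v,k}\,w_k\,\dd V=\int_{v^\perp}I_{v,k}(y)\,\dd y\longrightarrow\int\psi\,\chi_v\,\dd\mu_f . \]
Summing over $v\in\mathcal V$ proves \eqref{eq:goal}.
\end{proof}

\section{Zeros of random sections and an example}\label{sec:random}

\subsection{Fluctuations of random zeros}

For a unit vector $a\in H^0(M,L^k)$, the variable $\langle s_k,a\rangle$ is a standard complex Gaussian. Put
\[ \Lambda(a)=\log|\langle s_k,a\rangle|^2-\E\log|\langle s_k,a\rangle|^2 . \]
Its law does not depend on $a$ or $k$, and all its moments are finite. Outside the base locus, let $\xi_x=T_k^*\kappa_x/\beta_k(x)^{1/2}$ and $W_k(x)=\Lambda(\xi_x)$. Since $|T_ks_k(x)|^2=\Pi_k(x,x)\beta_k(x)|\langle s_k,\xi_x\rangle|^2$, the Poincar\'e--Lelong formula gives, as in \cite{SZ99},
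\begin{equation}\label{eq:PL}
2\pi Z_{T_ks_k}=\Theta_k+\idd W_k,\qquad\text{and so}\quad2\pi\E[Z_{T_ks_k}]=\Theta_k .
\end{equation}

\begin{lemma}\label{lem:gauss}
For every integer $p\geq2$ and all unit vectors $a,b,a_1,\dots,a_p$,
\[ \|\Lambda(a)-\Lambda(b)\|_{L^p}\leq C_p\|a-b\|^{\frac1{2p}},\qquad\Big|\E\prod_{j=1}^p\Lambda(a_j)\Big|\leq C_p\max_{j\geq2}|\langle a_1,a_j\rangle|^{\frac1{2p}} . \]
\end{lemma}

\begin{proof}
Let $X=\langle s_k,a\rangle$ and $Y=\langle s_k,b\rangle$. From $\log(1+t)\leq2p\,t^{1/2p}$ we get
\[ \big|\log|X|-\log|Y|\big|^p\leq C_p|X-Y|^{1/2}\big(|X|^{-1/2}+|Y|^{-1/2}\big). \]
As $\E|X-Y|\leq\|a-b\|$ and $\E|X|^{-1}<\infty$, the Cauchy--Schwarz inequality gives the first bound.

For the second, we may assume that the maximum of the $|\langle a_1,a_j\rangle|$ is at most $\frac12$. Replace each $a_j$, $j\geq2$, by its normalized projection on $a_1^\perp$. This moves it by at most $2|\langle a_1,a_j\rangle|$, and the new product has expectation zero by independence. H\"older's inequality and the first bound control the change.
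\end{proof}

We now bound moments by counting clusters of points, a familiar method for random zeros (see for instance \cite{NS}).

\begin{proof}[Proof of Theorem \ref{thm:random}]
Let $f$ have order at most $m$. Fix a small $\delta>0$ and a large $A>0$, and put $r=k^{-1/2+\delta}$ and $\Omega_k=\{|\sigma_k|\geq k^{-mA}\}$. By \eqref{eq:sublevel}, $\Vol(M\setminus\Omega_k)\leq Ck^{-A}$. For $x\in\Omega_k$, both $\kappa_x$ and $\xi_x$ are $O(k^{-\infty})$ outside $B(x,r/2)$, by \eqref{eq:decay}. Hence, uniformly,
\begin{equation}\label{eq:orth}
|\langle\xi_x,\xi_y\rangle|+|\langle\xi_x,\kappa_y\rangle|+|\langle\kappa_x,\kappa_y\rangle|=O(k^{-\infty})\qquad\text{if }x,y\in\Omega_k,\ \dist(x,y)\geq r .
\end{equation}

(i) Let $\Delta$ be the nonnegative Laplacian. The operator $(1+\Delta)^{-n-1}$ has a bounded kernel, since $\dim_\R M=2n$. So the Sobolev norm of order $-n-1$ satisfies
\[ \E\|W_k\|_{H^{-n-1}}^{2p}\leq C\int_{M^{2p}}\Big|\E\prod_{j=1}^{2p}W_k(x_j)\Big|\,\dd V^{\otimes2p}. \]
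The integrand is bounded. By \eqref{eq:orth} and Lemma \ref{lem:gauss}, it is $O(k^{-\infty})$ if all the $x_j$ lie in $\Omega_k$ and one of them is at distance at least $r$ from the others. If no point is isolated in this sense, the graph joining points at distance less than $r$ has at most $p$ components. Such configurations have volume $O(r^{2np})$. Taking $A\geq np$, we get
\[ \E\|W_k\|_{H^{-n-1}}^{2p}\leq Ck^{-np+2np\delta}. \]
So the event $\|W_k\|_{H^{-n-1}}>k^{-n/2+2n\delta}$ has probability $O(k^{-2np\delta})$, which is summable for large $p$. We apply the Borel--Cantelli lemma for a sequence of values of $\delta$ tending to $0$, and conclude by \eqref{eq:PL} and Theorem \ref{thm:main}(i).

(ii) For $T_k=\mathrm{Id}$, the statement is \cite[Theorems 1.1 and 1.2]{SZ10}, where the K\"ahler form is our $\omega/2$. In that case $W_k(x)$ is $\Lambda(\kappa_x)$. Put $Y_k(x)=\Lambda(\xi_x)-\Lambda(\kappa_x)$. By \eqref{eq:PL}, it is enough to show that $\E(\int\psi_\varphi Y_k\,\dd V)^2=o(k^{-n})$.

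Multiplying $\xi_x$ by a phase does not change $\Lambda(\xi_x)$, and with the best phase
\[ \|\xi_x-\kappa_x\|^2=2\Big(1-\frac{|\sigma_k(x)|}{\beta_k(x)^{1/2}}\Big)\leq\log\frac{\beta_k(x)}{|\sigma_k(x)|^2}. \]
Lemma \ref{lem:gauss} with $p=2$, H\"older's inequality and \eqref{eq:L1} give $\int\E[Y_k^2]\,\dd V\leq Ck^{-1/8}$. For $\dist(x,y)<r$ we use $2|\E[Y_k(x)Y_k(y)]|\leq\E[Y_k(x)^2]+\E[Y_k(y)^2]$. For the other pairs in $\Omega_k^2$, the covariance is $O(k^{-\infty})$ by \eqref{eq:orth} and Lemma \ref{lem:gauss}. Therefore
\[ \E\Big(\int_M\psi_\varphi Y_k\,\dd V\Big)^2\leq C\big(r^{2n}k^{-1/8}+k^{-A}\big). \]
This is $o(k^{-n})$ if $2n\delta<\frac18$ and $A>n$.
\end{proof}

\subsection{The standard quantization and an example on the sphere}

\begin{proof}[Proof of Theorem \ref{thm:standard}(i)]
We have $\beta_k(x)=\|\Pi_k(\bar f\kappa_x)\|^2\leq\B_k(|f|^2)(x)$. With Jensen's inequality, this gives
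\[ 2\B_k(\log\Re f)\leq\log|\B_kf|^2\leq\log\beta_k\leq\log\B_k(|f|^2)\leq C . \]
By \eqref{eq:decay}, the operators $\B_k$ are uniformly bounded on $L^1$, and $\B_kg\to g$ uniformly for continuous $g$. So $\B_kg\to g$ in $L^1$ for all $g\in L^1$. The two inner inequalities then show that $\log\beta_k\to\log|f|^2$ in measure. Since $\log\Re f$ is integrable, the outer bounds show that $(\log\beta_k)$ is uniformly integrable. The convergence thus holds in $L^1$, and \eqref{eq:potential} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:standard}(ii)]
The function $u$ is smooth on $\C\mathbb P^1$, its only critical values are $0$ and $1$, and it pushes $\dd V$ forward to $2\pi\,\dd u$ on $[0,1]$. So $f$ is smooth, flat at $z=0$, and its other zeros are transversal. Moreover $\log|f|$ is integrable, because
\[ \int_0^1\big|\log|\sin u^{-2}|\big|\,\dd u=\frac12\int_1^\infty\big|\log|\sin t|\big|\,t^{-3/2}\,\dd t<\infty . \]
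The normalized monomials satisfy $|e_\ell|^2=\frac{k+1}{2\pi}b_\ell(u)$, where $b_\ell(u)=\binom k\ell u^\ell(1-u)^{k-\ell}$. By rotation invariance they are eigenvectors of $T_k(f)$, with eigenvalues
\[ \lambda_\ell=(k+1)\Im\int_0^1\exp\big(-u^{-1/2}+iu^{-2}\big)\,b_\ell(u)\,\dd u\in[-1,1]. \]
Thus $\beta_k=\sum_\ell\lambda_\ell^2\,b_\ell(u)\leq1$.

Let $\ell\leq k^{3/5}$. On the triangle with vertices $0$, $\frac{1-i}2$ and $1$, the exponential has modulus at most $1$, and $|b_\ell(u)|\leq k^\ell|1-u|^{k/2}$. By Cauchy's theorem we may integrate along the two lower sides. On the side $u=t(1-i)$, $0<t\leq\frac12$, we have $iu^{-2}=-1/(2t^2)$ and $|1-u|^2\leq e^{-t}$. There the integrand has modulus at most
\[ k^\ell\exp\Big(-\frac1{2t^2}-\frac{kt}4\Big)\leq k^\ell e^{-k^{2/3}/4}. \]
On the other side $|1-u|^2\leq\frac12$, and the modulus is at most $k^\ell2^{-k/4}$. Hence $|\lambda_\ell|\leq e^{-k^{2/3}/5}$ for large $k$.

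If $0\leq u\leq\frac16k^{-2/5}$ and $\ell>k^{3/5}$, then $b_\ell(u)\leq(eku/\ell)^\ell\leq2^{-\ell}$. Combining the two ranges of $\ell$, we find $\log\beta_k\leq-ck^{3/5}$ on a disc of area $\frac\pi3k^{-2/5}$. Therefore $\int\log\beta_k\,\dd V\leq-ck^{1/5}$. By \eqref{eq:test}, a positive multiple of $\varphi_0$ has the required property.
\end{proof}

\appendix

\section{Appendix: a proof of Lemma \ref{lem:line}}\label{sec:appendix}

Let $S$ consist of the endpoints of $I$ and the zeros of $a$ and $a'$. By Rolle's theorem it has at most $2+d+(d-1)$ points. Fix $t\in I\setminus S$ and put $\delta=\dist(t,S)$. The function $|a|$ is monotone on $[t-\delta,t+\delta]$. So $|a|\leq|a(t)|$ on one of the two halves of this interval, which we call $I'$.

The $d$-th finite difference of $a$ with step $\delta/d$ on $I'$ equals $(\delta/d)^da^{(d)}(t')$ for some $t'\in I'$, and its modulus is at most $2^d|a(t)|$. This gives $|a(t)|\geq c\delta^d$, and hence also the derivative bound for $j=d$.

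The Taylor polynomial of $a$ at $t$ of degree $d-1$ is then bounded on $I'$ by $|a(t)|+A\delta^d\leq C|a(t)|$. Rescale $I'$ to $[0,1]$. All norms on polynomials of degree less than $d$ are equivalent, so $\delta^j|a^{(j)}(t)|\leq C|a(t)|$ for $j<d$.\qed

\begin{thebibliography}{99}

\bibitem{AL} M. Ancona and Y. Le Floch, \emph{Berezin--Toeplitz operators, Kodaira maps, and random sections}, arXiv:2206.15112 (2022).

\bibitem{Bar} C. B\"ar, \emph{Zero sets of solutions to semilinear elliptic systems of first order}, Invent. Math. 138 (1999), 183--202.

\bibitem{Cha} L. Charles, \emph{Berezin--Toeplitz operators, a semi-classical approach}, Comm. Math. Phys. 239 (2003), 1--28.

\bibitem{CM} D. Coman and G. Marinescu, \emph{On the first order asymptotics of partial Bergman kernels}, Ann. Fac. Sci. Toulouse Math. (6) 26 (2017), 1193--1210.

\bibitem{Dem} J.-P. Demailly, \emph{Estimations $L^2$ pour l'op\'erateur $\bar\partial$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete}, Ann. Sci. \'Ecole Norm. Sup. (4) 15 (1982), 457--511.

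\bibitem{DLM1} A. Drewitz, B. Liu and G. Marinescu, \emph{Gaussian holomorphic sections on noncompact complex manifolds}, J. Inst. Math. Jussieu (2025), arXiv:2302.08426.

\bibitem{DLM2} A. Drewitz, B. Liu and G. Marinescu, \emph{Toeplitz operators and zeros of square-integrable random holomorphic sections}, arXiv:2404.15983 (2024).

\bibitem{NS} F. Nazarov and M. Sodin, \emph{Correlation functions for random complex zeroes: strong clustering and local universality}, Comm. Math. Phys. 310 (2012), 75--98.

\bibitem{SZ99} B. Shiffman and S. Zelditch, \emph{Distribution of zeros of random and quantum chaotic sections of positive line bundles}, Comm. Math. Phys. 200 (1999), 661--683.

\bibitem{SZ10} B. Shiffman and S. Zelditch, \emph{Number variance of random zeros on complex manifolds, II: smooth statistics}, Pure Appl. Math. Q. 6 (2010), 1145--1167.

\bibitem{ST} M. Sodin and B. Tsirelson, \emph{Random complex zeroes, I. Asymptotic normality}, Israel J. Math. 144 (2004), 125--149.

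\bibitem{Tian} G. Tian, \emph{On a set of polarized K\"ahler metrics on algebraic manifolds}, J. Differential Geom. 32 (1990), 99--130.

\end{thebibliography}

\end{document}
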